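\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof that Symmetries and Current Conservation Force a Variational Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dafinger proved that a second order system of PDEs is locally variational if its symmetries span every tangent space of the underlying bundle and each of them generates a continuity equation. We give a short and self-contained proof. The leading coefficients of the Helmholtz operator turn out to be polynomials of low degree which vanish on so many affine subspaces that they must be zero.
\end{abstract}

\section{Introduction}
Noether's theorem \cite{Noether} starts from a variational principle and turns its symmetries into conservation laws. In physics, symmetries and conservation laws are often postulated before any Lagrangian is known, so one would like to know whether they already force a Lagrangian to exist.

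Takens \cite{Takens} raised this question in 1977 and settled it for certain second order scalar equations, linear systems and metric field theories. Later work treats second order scalar equations \cite{AP94}, polynomial equations \cite{AP95}, first order systems \cite{Poh}, vector field and gauge theories \cite{AP96,MPV}, and third order equations for a metric \cite{AP12}. For second order systems in any number of variables there is the following result, which we state precisely as Theorem \ref{main}.

\begin{theorem}[Dafinger \cite{Daf}]
Consider a second order system $f_\alpha=0$, $\alpha=1,\dots,m$, for the sections of a fiber bundle $E$ with $n$-dimensional base and $m$-dimensional fibers. Suppose that its weak formulation has symmetries which span every tangent space of $E$, and that each of them generates a continuity equation. Then locally the $f_\alpha$ are the Euler-Lagrange expressions of a second order Lagrangian.
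\end{theorem}

The only earlier proof known to us is Dafinger's. It has seven steps. One of them quotes a structure theorem of Anderson and Duchamp \cite{AD}, and two others are inductions over families of partial derivatives, each filling a section. Our proof differs in three ways.
\begin{itemize}
\item We evaluate the basic equation at those second order jets where the characteristic of a symmetry vanishes together with its first total derivatives. There the unknown coefficients decouple and visibly vanish.
\item A polynomial of degree less than $n$ which vanishes at all of these jets is zero (Proposition \ref{vanish}). This observation replaces both inductions.
\item The degree bound that we need is proved directly in a few lines (Proposition \ref{degree}), so no structure theorem is quoted.
\end{itemize}

Several ingredients are not new, although we include their proofs. Lemma \ref{ecs} comes from the Lie derivative formula of \cite{And,AP94}, and Lemma \ref{volterra} is the classical Volterra-Vainberg-Tonti construction, see \cite[Chapter 5]{Olver}. The separation into two equations in Step 1 is a pointwise form of the first step of \cite{Daf}, which was developed together with Anderson. The identity \eqref{dep} is used for a similar purpose in \cite{Daf}. Degree bounds like Proposition \ref{degree} are known from \cite{AD} and from Ball, Currie and Olver \cite{BCO}, where derivatives in rank one directions are used; see \cite{Nav} for divergence-free tensors. Finally, a count of fewer than $n$ derivatives against $n$ variables also drives the inductions in \cite{Daf}, where the $d$-fold operator method of \cite{AP95,MPV} is suggested as a possible alternative.

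Section 2 shows the idea in an example. Section 3 fixes the notation and reduces the problem to an equation for the Helmholtz operator. The theorem is proved in Section 4 by means of two elementary propositions, whose proofs are in Section 5. Section 6 discusses the hypotheses.

\section{An example with one independent variable}
This section is only an illustration. Let $f=f(u_x,u_{xx})$, where $u$ and $f$ take values in $\R^m$, and let $D$ be the total derivative. Assume that momentum and energy are conserved, that is, the $f_\alpha$ and $u_x\cdot f$ are total derivatives. With the Jacobian matrices $F_1=\partial f/\partial u_x$ and $F_2=\partial f/\partial u_{xx}$ put
\[
A=DF_1^\top-D^2F_2^\top,\qquad B=F_1+F_1^\top-2DF_2^\top,\qquad C=F_2-F_2^\top .
\]
As Section 3 will show, $f$ is variational if these three matrices vanish, and the assumptions give
\[
A=0,\qquad Bu_{xx}+Cu_{xxx}=0 .
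\]
The coefficient of $u_{xxxx}$ in $A$ shows that $F_2$, and hence $C$, does not depend on $u_{xx}$. At $u_{xx}=0$ the second equation says that $Cu_{xxx}=0$ for all $u_{xxx}$. So $C$ vanishes there, and therefore everywhere. Now $DB=A+A^\top=0$, so $B$ is constant, and $Bu_{xx}=0$ gives $B=0$.

For $n$ independent variables, ``does not depend on $u_{xx}$'' will become ``has degree less than $n$'', and the point $u_{xx}=0$ will become a family of affine subspaces.

\section{Preliminaries}
\paragraph{Jets and order.} Let $\pi:E\to M$ be a fiber bundle with base dimension $n$ and fiber dimension $m$. All objects are smooth. We work over an adapted chart $U\subset E$ with coordinates $(x^i,u^\alpha)$, whose image is a product of two balls centered at the origin. The jet coordinates $u^\alpha_i,u^\alpha_{ij},\dots$ are symmetric in their lower indices and take arbitrary real values. Repeated indices are summed, and an omitted Greek index indicates a column vector in $\R^m$. We write
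\[
\partial_i=\frac{\partial}{\partial x^i},\quad
\partial_\alpha=\frac{\partial}{\partial u^\alpha},\quad
\partial^i_\alpha=\frac{\partial}{\partial u^\alpha_i},\quad
\partial^{ij}_\alpha=\frac{1+\delta_{ij}}{2}\,\frac{\partial}{\partial u^\alpha_{ij}},
\]
and $D_k=\partial_k+u^\alpha_k\partial_\alpha+u^\alpha_{ik}\partial^i_\alpha+u^\alpha_{ijk}\partial^{ij}_\alpha+\cdots$ is the total derivative.

The symbol $O(r)$ stands for a function of the jet coordinates of order at most $r$. The symbol $O_1(3)$ stands for an $O(3)$ which is affine in the third order coordinates. For matrices these symbols apply entrywise. Note that $D_kO(2)=O_1(3)$.

\paragraph{Source forms.} A second order source form is locally given by $\Delta=f_\alpha\,du^\alpha\wedge dx$, where $f_\alpha=O(2)$ and $dx=dx^1\wedge\dots\wedge dx^n$. It is \textbf{locally variational} if every point of $E$ lies in a chart over which $f_\alpha=\mathcal{E}_\alpha L$ for some $L=O(2)$. Here
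\[
\mathcal{E}_\alpha=\partial_\alpha-D_k\partial^k_\alpha+D_kD_l\partial^{kl}_\alpha
\]
is the Euler-Lagrange operator.

\paragraph{Symmetries and continuity equations.} A projectable vector field $V=V^i(x)\partial_i+V^\alpha(x,u)\partial_\alpha$ has the \textbf{characteristic} $Q^\alpha=V^\alpha-V^ju^\alpha_j$. Its prolongation acts on second order functions as
\begin{equation}\label{prol}
\mathrm{j}^2V=V^kD_k+Q^\beta\partial_\beta+(D_kQ^\beta)\partial^k_\beta+(D_kD_lQ^\beta)\partial^{kl}_\beta ,
\end{equation}
see \cite[Chapter 2]{Olver}. We call $V$ a \textbf{symmetry} of $\Delta$ if $\mathcal{L}_{\mathrm{j}^2V}\Delta=0$. We say that $V$ \textbf{generates a local continuity equation} if $\mathcal{E}_\alpha(Q^\beta f_\beta)=0$ for all $\alpha$. This holds whenever $Q^\beta f_\beta$ is locally a total divergence $D_kJ^k$.

\paragraph{The Helmholtz operator.} Let $F,F^k,F^{kl}$ be the matrices whose $(\alpha,\beta)$ entries are $\partial_\beta f_\alpha$, $\partial^k_\beta f_\alpha$, $\partial^{kl}_\beta f_\alpha$. The linearization of $f$ and its formal adjoint are
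\begin{align*}
\ell Y&=FY+F^kD_kY+F^{kl}D_kD_lY,\\
\ell^*Y&=F^\top Y-D_k(F^{k\top}Y)+D_kD_l(F^{kl\top}Y).
\end{align*}
Their difference is the \textbf{Helmholtz operator} $H=\ell-\ell^*=A+B^kD_k+C^{kl}D_kD_l$, with coefficients
\begin{equation}\label{ABC}
\begin{aligned}
A&=F-F^\top+D_kF^{k\top}-D_kD_lF^{kl\top},\\
B^k&=F^k+F^{k\top}-2D_lF^{kl\top}=O_1(3),\\
C^{kl}&=F^{kl}-F^{kl\top}=O(2).
\end{aligned}
\end{equation}

\begin{lemma}\label{ecs}
If a symmetry $V$ generates a local continuity equation, then its characteristic satisfies $HQ=0$.
\end{lemma}
\textit{Proof.} Put $R_\alpha=f_\beta\partial_\alpha V^\beta+D_k(V^kf_\alpha)$. By \eqref{prol},
\begin{align*}
\mathcal{L}_{\mathrm{j}^2V}\Delta&=\big(\mathrm{j}^2V(f_\alpha)+f_\beta\partial_\alpha V^\beta+f_\alpha\partial_kV^k\big)\,du^\alpha\wedge dx\\
&=(\ell Q+R)_\alpha\,du^\alpha\wedge dx .
\end{align*}
Since $\partial_\alpha Q^\beta=\partial_\alpha V^\beta$ and $\partial^k_\alpha Q^\beta=-V^k\delta^\beta_\alpha$, the product rule gives $\mathcal{E}_\alpha(Q^\beta f_\beta)=(\ell^*Q+R)_\alpha$. Hence $\ell Q=-R=\ell^*Q$.\hfill$\square$

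\begin{lemma}\label{volterra}
If $H=0$ over $U$, then $f_\alpha=\mathcal{E}_\alpha L$ over $U$ for some $L=O(2)$.
\end{lemma}
\textit{Proof.} Let $[tu]$ indicate that $u$ and all its derivatives are multiplied by $t$, either in a function or in the coefficients of an operator. This substitution commutes with $D_k$. For $L=\int_0^1u^\beta f_\beta[tu]\,dt$ we obtain from $\ell^*=\ell$ that
\[
\mathcal{E}L=\int_0^1\big(f[tu]+t\,\ell^*[tu]\,u\big)\,dt=\int_0^1\frac{d}{dt}\big(t\,f[tu]\big)\,dt=f .\eqno\square
\]

\section{The main result}
\begin{theorem}\label{main}
Let $\pi:E\to M$ be a fiber bundle of arbitrary base dimension $n$ and fiber dimension $m$, and let $\Delta$ be a source form on $J^2E$. Suppose that $\mathcal{V}$ is a set of projectable symmetries of $\Delta$ such that
\begin{enumerate}
\item the vectors $V_p$, $V\in\mathcal{V}$, span $T_pE$ for every $p\in E$,
\item every $V\in\mathcal{V}$ generates a local continuity equation.
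\end{enumerate}
Then $\Delta$ is locally variational.
\end{theorem}
When $\mathcal{V}$ is the set of all projectable symmetries, this is \cite[Theorem 4.1]{Daf}.

The proof uses two propositions. Let $S$ be the vector space of arrays $w=(w^\alpha_{ij})$ that are symmetric in $i,j$. Once a first order jet $z=(x^i,u^\alpha,u^\alpha_i)$ is fixed, an $O(2)$ becomes a function of $w=(u^\alpha_{ij})\in S$. We say that it \textbf{has degree $<n$} if, for every $z$, this function is a polynomial of degree at most $n-1$.

\begin{proposition}\label{degree}
Let $T^k$ and $T^{kl}=T^{lk}$ be second order functions.
\begin{enumerate}
\item[(a)] If $D_kT^k=O(2)$, then every $T^k$ has degree $<n$.
\item[(b)] If $D_kD_lT^{kl}=O_1(3)$, then every $T^{kl}$ has degree $<n$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{vanish}
For each nonzero $X\in\R^n$ let $Z_X\subset S$ be a translate of the subspace $\{w:X^jw_{jk}=0\text{ for all }k\}$. A polynomial on $S$ of degree $<n$ which vanishes on every $Z_X$ is zero.
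\end{proposition}

We also use that contraction with a nonzero $X\in\R^n$ maps the symmetric arrays with $r+1$ lower indices onto those with $r$ lower indices. This is evident in a basis whose first vector is $X$.

\paragraph{Proof of Theorem \ref{main}.} By Lemma \ref{volterra} it suffices to show that $A$, $B^k$ and $C^{kl}$ vanish. The conditions imposed on $V$ are linear, so we may assume that $\mathcal{V}$ is a vector space. In each step we fix an arbitrary first order jet $z$ and let the higher coordinates vary. The conclusion of a step therefore holds over all of $U$.

\medskip\noindent
\underline{Step 1 (two choices of symmetry):} For $V\in\mathcal{V}$ we have
\[
D_kQ=a_k-V^ju_{jk},\qquad D_kD_lQ=b_{kl}-V^ju_{jkl},
\]
where $a_k=O(1)$ and $b_{kl}=O(2)$ depend on $V$. Over $z$, the vectors $V^j$, $Q$ and $a_k$ are constant. By assumption 1, we can choose $V$ so that the pair $(V^j,Q)$ takes any prescribed value in $\R^n\times\R^m$ at $z$. For the value $(0,e)$, Lemma \ref{ecs} gives
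\begin{equation}\label{vert}
\boxed{\,Ae=-B^ka_k-C^{kl}b_{kl}.\,}
\end{equation}
For the value $(X,0)$ with $X\neq0$ it gives, with different $a_k$ and $b_{kl}$,
\begin{equation}\label{hor}
\boxed{\,B^k(a_k-X^ju_{jk})+C^{kl}(b_{kl}-X^ju_{jkl})=0.\,}
\end{equation}
For each $X\ne0$ we fix one such $V$ and let
\[
Z_X=\{w\in S:\ X^jw_{jk}=a_k\text{ for all }k\}
\]
be the set on which the first bracket in \eqref{hor} vanishes. It is nonempty because contraction with $X$ is onto. So the sets $Z_X$ are as in Proposition \ref{vanish}.

\medskip\noindent
\underline{Step 2 (the coefficient $C$):} Since $e$ is arbitrary, \eqref{vert} shows that $A=O_1(3)$. By \eqref{ABC} we then have $D_kD_lF^{kl}=O_1(3)$. Proposition \ref{degree}(b) shows that $F^{kl}$, and hence $C^{kl}$, has degree $<n$.

For $w\in Z_X$, equation \eqref{hor} reads $C^{kl}(b_{kl}-X^ju_{jkl})=0$. As the third order coordinates vary, $C^{kl}$ and $b_{kl}$ stay fixed, while $X^ju_{jkl}$ runs through all symmetric arrays. Since $C^{kl}=C^{lk}$, it follows that $C^{kl}=0$ on $Z_X$. Proposition \ref{vanish} gives
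\[
\boxed{\,C^{kl}=0.\,}
\]

\noindent
\underline{Step 3 (the third order part of $B$):} Now \eqref{hor} reads $B^k(a_k-X^ju_{jk})=0$. Keep the third order coordinates fixed and differentiate at a point $w\in Z_X$ in a direction $\dot w\in S$. The bracket vanishes at $w$, so we get $B^kX^j\dot w_{jk}=0$. The vectors $X^j\dot w_{jk}$ are arbitrary, and therefore
\begin{equation}\label{BZ}
B^k=0\quad\text{for $w\in Z_X$ and all values of the third order coordinates.}
\end{equation}
By \eqref{ABC}, $B^k$ is affine in the third order coordinates, and the coefficient of each of them is a constant linear combination of the matrices $\partial^{ij}_\gamma F^{kl\top}$. These coefficients have degree $<n$ by Step 2, and they vanish on every $Z_X$ by \eqref{BZ}. Proposition \ref{vanish} shows that they are zero, that is,
\[
\boxed{\,B^k=O(2).\,}
\]

\noindent
\underline{Step 4 (the coefficients $B$ and $A$):} Equation \eqref{vert} now shows that $A=O(2)$. The matrices $F^{kl}$ are symmetric by Step 2, so \eqref{ABC} yields
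\begin{equation}\label{dep}
D_kB^k=D_k(F^k+F^{k\top})-2D_kD_lF^{kl}=A+A^\top .
\end{equation}
Thus $D_kB^k=O(2)$, and $B^k$ has degree $<n$ by Proposition \ref{degree}(a). From \eqref{BZ} and Proposition \ref{vanish}, and then from \eqref{vert}, we conclude
\[
\boxed{\,B^k=0,\qquad A=0.\,}\eqno\square
\]

\section{Proof of Propositions \ref{degree} and \ref{vanish}}
For $\xi\in\R^n$ and $v\in\R^m$ let
\[
\partial_{\xi,v}=\xi_i\xi_jv^\gamma\partial^{ij}_\gamma
\]
be the derivative on $S$ in the direction $(\xi_i\xi_jv^\gamma)$. These directions span $S$. Hence every constant coefficient derivative of order $d$ on $S$ is a linear combination of products $\partial_{\xi^1,v_1}\cdots\partial_{\xi^d,v_d}$.

\paragraph{Proof of Proposition \ref{degree}.} Write $T(\xi)=\xi_kT^k$ and $T(\xi,\eta)=\xi_k\eta_lT^{kl}$. In case (a), the third order part $u^\gamma_{ijk}\partial^{ij}_\gamma T^k$ of $D_kT^k$ vanishes. Substituting $u^\gamma_{ijk}=\xi_i\xi_j\xi_kv^\gamma$ gives
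\begin{equation}\label{one}
\partial_{\xi,v}T(\xi)=0 .
\end{equation}
In case (b), the chain rule gives
\[
D_kD_lT^{kl}=u^\gamma_{ijkl}\,\partial^{ij}_\gamma T^{kl}+u^\gamma_{ijk}u^\delta_{rsl}\,\partial^{ij}_\gamma\partial^{rs}_\delta T^{kl}+O_1(3),
\]
so each of the first two terms vanishes identically. In the first we substitute $u^\gamma_{ijkl}=\xi_i\xi_j\xi_k\xi_lv^\gamma$. The second is the quadratic form of the bilinear form $(y,y')\mapsto y^\gamma_{ijk}y'^{\,\delta}_{rsl}\,\partial^{ij}_\gamma\partial^{rs}_\delta T^{kl}$ on totally symmetric arrays. This bilinear form is symmetric because $T^{kl}=T^{lk}$, so it is zero as well. We evaluate it at $y^\gamma_{ijk}=\xi_i\xi_j\xi_kv^\gamma$ and $y'^{\,\delta}_{rsl}=\eta_r\eta_s\eta_lv'^{\,\delta}$. The two substitutions give
\begin{equation}\label{two}
\partial_{\xi,v}T(\xi,\xi)=0,\qquad \partial_{\xi,v}\partial_{\eta,v'}T(\xi,\eta)=0 .
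\end{equation}

Now let $\xi^1,\dots,\xi^n$ be a basis of $\R^n$, let $v_1,\dots,v_n\in\R^m$, and consider the product of commuting operators
\[
\Pi=\partial_{\xi^1,v_1}\cdots\partial_{\xi^n,v_n}.
\]
In case (a), $\Pi$ annihilates every $T(\xi^a)$ by \eqref{one}. In case (b), it annihilates every $T(\xi^a,\xi^b)$ by \eqref{two}, where the first equation covers $a=b$ and the second covers $a\neq b$. Since the $\xi^a$ form a basis, $\Pi$ annihilates every $T^k$, respectively every $T^{kl}$. Bases are dense among all $n$-tuples, so the same holds for arbitrary $\xi^1,\dots,\xi^n$. Thus all derivatives of order $n$ on $S$ of these functions vanish.\hfill$\square$

\paragraph{Proof of Proposition \ref{vanish}.} Suppose that the polynomial $P$ is nonzero, of degree $d<n$. Then some derivative $\partial_{\xi^1,v_1}\cdots\partial_{\xi^d,v_d}P$ is a nonzero constant (for $d=0$ this is $P$ itself). Since $d<n$, there is an $X\neq0$ with $X^j\xi^a_j=0$ for $a=1,\dots,d$. All $d$ directions of differentiation are then parallel to $Z_X$. As $P$ vanishes on $Z_X$, so does this derivative, a contradiction.\hfill$\square$

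\section{Concluding remarks}
The bound in Proposition \ref{vanish} is sharp. For $m=1$ the polynomial $\det(w_{ij})$ has degree $n$ and vanishes on all the subspaces $\{X^jw_{jk}=0\}$.

It is noted in \cite{Daf} that the theorem fails for third order systems, and the proof above shows where. Take $n=1$, $m=3$ and
\[
f=u_x\times u_{xxx}=D(u_x\times u_{xx}).
\]
All translations of $x$ and $u$ are symmetries. They generate continuity equations, because $f$ is a total derivative and $u_x\cdot f=0$. But $(\ell-\ell^*)Y=-3D(u_{xx}\times DY)$, whereas the linearization of an Euler-Lagrange expression is always formally self-adjoint \cite[Chapter 5]{Olver}. The leading coefficient of this operator still vanishes at $u_{xx}=0$. Its degree, however, is $1=n$, which is just too large for Proposition \ref{vanish}.

Finally, assumption 1 of Theorem \ref{main} is needed only on a dense subset of $E$. The set where it holds is open, Steps 1 to 4 give $H=0$ over that set, and $H=0$ follows everywhere by continuity.

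\end{document}
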